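\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{\hat{\mathcal E}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Oscillatory integrals with smooth phases]
{Newton polyhedra, minimal exponents and oscillatory integrals
with arbitrary smooth phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamimoto and Nose extended Varchenko's theorem on oscillatory integrals to smooth phases whose flat part is suitably restricted. We remove this restriction. In dimensions $n\le 3$, Varchenko's estimate, with its exact power of the logarithm, holds for every smooth phase that is nondegenerate over $\R$. For each $n\ge4$ this statement fails by a power of the frequency. For smooth phases that are nondegenerate over $\C$, Varchenko's bound on the oscillation index holds in all dimensions, and the asymptotic expansion persists to an order determined by the noncompact faces of the Newton polyhedron. The main tool is a uniform estimate: every decay rate below the complex minimal exponent survives all small smooth perturbations of the phase.
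\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the decay, as $t\to+\infty$, of the oscillatory integral
\begin{equation}
I_f(t;\varphi)=\int_{\R^n}e^{itf(x)}\varphi(x)\,dx .
\end{equation}
The \emph{phase} $f$ is a real-valued $C^\infty$ function with a critical point at the origin, and the \emph{amplitude} $\varphi$ is a $C^\infty$ function supported near that point.

For real analytic $f$, resolution of singularities gives an asymptotic expansion of $I_f$ in powers of $t$ and $\log t$. Varchenko \cite{Var} read off its first term from the Newton polyhedron of $f$, assuming that $f$ is nondegenerate over $\R$. The corresponding estimate is
\begin{equation}\label{main}
|I_f(t;\varphi)|\le C\,t^{-1/d(f)}(\log t)^{m(f)-1}\qquad(t\ge2),
\end{equation}
where $d(f)$ is the Newton distance and $m(f)$ the Newton multiplicity.

A smooth phase may contain flat terms, which the Newton polyhedron does not see. Kamimoto and Nose \cite{KN} introduced a class $\E$ in which these terms are dominated by the monomials of the polyhedron, and proved Varchenko's results for that class. Later work in general dimension keeps a hypothesis of this kind: \cite{KN2} uses $\E$, and \cite{Gil} treats smooth phases whose polyhedron meets all coordinate axes. In two dimensions the upper bound needs no such hypothesis \cite{Gre09,IM}, and Kamimoto \cite{Kam} has studied how far local zeta functions of smooth functions can be continued. An example of Iosevich and Sawyer \cite{IS} shows that a flat term can destroy the expansion, but there it makes the decay faster. As far as we know, it has remained open for $n\ge3$ whether \eqref{main} itself requires a restriction on the flat terms.

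We answer this question: \emph{the estimate \eqref{main} holds for all smooth phases that are nondegenerate over $\R$ if and only if $n\le3$}. In higher dimensions a flat term can turn complex singularities of the Taylor series into real ones. If nondegeneracy is required over $\C$, we show that the exponent $1/d(f)$ is valid in every dimension. Moreover, flat terms then leave the asymptotic expansion unchanged up to an explicit order.

The link with complex singularities comes from the problem of uniform estimates, which goes back to Arnold (see \cite{AGV}). Karpushkin \cite{Kar86,Kar98} proved that in two variables the decay rate is stable under analytic perturbations, and Varchenko \cite{Var} showed that this fails in three variables. Further stability results are due to Duistermaat \cite{Dui}, to Phong, Stein and Sturm \cite{PSS}, and, for integrals of $|f|^{-2c}$ with $f$ holomorphic, to Demailly and Koll\'ar \cite{DK}. Smooth perturbations of particular phases in two variables are treated in \cite{IkS,RSK}. We prove that, in any dimension, every rate below the \emph{minimal exponent} of the phase is stable under smooth perturbations. The proof takes high moments of the integral over a space of polynomials, and applies theorems of Musta\c t\u a and Popa \cite{MP} and Saito \cite{Sai} to the resulting phases. Sums of copies of a polynomial were used for a related purpose by Glazer and Hendel \cite{GH}.

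One point is left open. Suppose that $n\ge4$, that $f$ is nondegenerate over $\C$, and that the diagonal meets the boundary of the Newton polyhedron on a noncompact facet. In this case we prove \eqref{main} only with $t^\epsilon$ in place of the logarithmic factor, on a neighborhood depending on $\epsilon$.

The paper is arranged as follows. Section~2 contains the definitions and Section~3 the results. The uniform estimate is proved in Section~4, and its endpoint versions in two variables in Section~5. Section~6 studies rescalings of the phase. The remaining proofs are in Section~7, and the counterexample is in Section~8.

\medskip
\emph{Notation and symbols.}
We write $\la a,\alpha\ra=\sum a_i\alpha_i$ and $\la a\ra=\sum a_i$. Products and quotients of vectors are taken coordinatewise. The space of real polynomials of degree at most $N$ is $\PP_N$, and $T^N_z\phi$ is the Taylor polynomial of $\phi$ of degree $N$ at $z$. The letters $c,C$ denote positive constants, and $A\lesssim B$ means $A\le CB$.

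\section{Newton polyhedra, minimal exponents and stability}

\subsection{Newton polyhedra}
Let $\sum c_\alpha x^\alpha\ne0$ be the Taylor series of $f$ at the origin. The \emph{Newton polyhedron} $\Gamma=\Gamma_+(f)$ is the convex hull of the sets $\alpha+\R_+^n$ with $c_\alpha\ne0$. Put $l(a)=\min_{\alpha\in\Gamma}\la a,\alpha\ra$ for $a\in\R^n_+$. The diagonal meets $\partial\Gamma$ at $q_*=(d,\dots,d)$, and $d=d(f)$ is the \emph{Newton distance}. The smallest face $\tau_*$ containing $q_*$ is the \emph{principal face}. Its codimension $m=m(f)$ is the \emph{Newton multiplicity}.

For a compact face $\tau$ let $f_\tau=\sum_{\alpha\in\tau}c_\alpha x^\alpha$. We call $f$ \emph{nondegenerate over} $\mathbb K=\R$ or $\C$ if no $f_\tau$ has a critical point in $(\mathbb K\setminus\{0\})^n$.

We need one more invariant. Let $d_\infty(f)$ be the least $h\ge0$ such that
\begin{equation}\label{dinf}
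\text{for each $j$ there is $\alpha\in\Gamma$ with $\alpha_i\le h$ for all $i\ne j$.}
\end{equation}
Then $d_\infty(f)\le d(f)$, with equality exactly when $q_*$ lies on a noncompact facet. Also, $d_\infty(f)=0$ exactly when $\Gamma$ meets all coordinate axes.

By \cite[Proposition~6.3]{KN}, $f$ belongs to $\E$ if and only if it is a finite sum $\sum x^\alpha\psi_\alpha(x)$ with $\alpha\in\Gamma$ and $\psi_\alpha$ smooth. Any formal series can be written in this way with formal $\psi_\alpha$. So Borel's theorem provides, for every $f$, some $f_0\in\E$ with the same Taylor series.

\subsection{Minimal exponents}
Let $p$ be a nonconstant complex polynomial and $z\in\C^n$. The local Bernstein--Sato polynomial of $p-p(z)$ at $z$ has the form $(s+1)B(s)$. The \emph{minimal exponent} $\lambda_z(p)$, often written $\tilde\alpha$, is the negative of the largest root of $B$. It is $\infty$ when $\nabla p(z)\ne0$, and we set it equal to $0$ for constant $p$. It is unchanged when $p$ is multiplied by a nonzero constant. We use the following facts.
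\begin{enumerate}
\item[(M1)] $\lambda_z(p|_Y)\le\lambda_z(p)$ for every affine subspace $Y\ni z$ \cite[Theorem~E(1)]{MP}.
\item[(M2)] $\lambda_z(p)$ is lower semicontinuous in $(z,p)$ when $\deg p$ is bounded \cite[Theorem~E(2)]{MP}.
\item[(M3)] $\lambda_{(z,z')}(p(x)+q(x'))=\lambda_z(p)+\lambda_{z'}(q)$ (\cite{Sai,MSS}; see also \cite[\S6]{MP}).
\item[(M4)] $\min\{\lambda_z(p),1\}$ is the log canonical threshold of $p-p(z)$ at $z$. Suppose that $Z=\{p=0\}$ is reduced on a Zariski open set. Take a log resolution there which is an isomorphism off $Z$ and makes the strict transform smooth. If the exceptional divisors have multiplicities $N_i$ in $p$ and $\nu_i-1$ in the Jacobian, then $\lambda_z(p)\ge\min\nu_i/N_i$ for $z\in Z$ \cite[Corollary~D]{MP}.
\end{enumerate}
For a smooth function $f$ we put $\lambda(f)=\limsup_{N\to\infty}\lambda_0(T_0^Nf)$.

\subsection{Stability}
A smooth real function $\phi$ is \emph{$(b,m)$-stable at $z$} if there are a neighborhood $V$ of $z$ and constants $N,\delta,C>0$ such that
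\begin{equation}\label{stab}
\Bigl|\int e^{it(\phi+g)}u\,dx\Bigr|\le C\|u\|_{C^N}\,t^{-b}\log^{m-1}(2+t)
\end{equation}
for all $t>0$, all $u\in C_0^\infty(V)$ and all smooth real $g$ with $\|g\|_{C^N}\le\delta$. The following properties are elementary.
\begin{enumerate}
\item[(S1)] Stability is preserved by changes of coordinates and by $\phi\mapsto c\phi+c'$ with $c\ne0$. If the restriction of $\phi$ to an affine subspace through $z$ is $(b,m)$-stable at $z$, then so is $\phi$.
\item[(S2)] If $\nabla\phi(z)\ne0$, then $\phi$ is $(b,1)$-stable at $z$ for all $b$. If some derivative of order $k\ge2$ is nonzero at $z$, it is $(1/k,1)$-stable, by van der Corput's lemma. At a nondegenerate critical point in the plane it is $(1,1)$-stable.
\item[(S3)] Let $\phi$ be $(b,m)$-stable at every point of a compact set $K$, and let $\phi_\nu\to\phi$ in $C^\infty$ near $K$. For large $\nu$, \eqref{stab} holds for $\phi_\nu$ and all $u$ supported near $K$, with constants independent of $\nu$.
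\item[(S4)] If, for some positive weights, the lowest order part of the Taylor series of $\phi-\phi(z)$ at $z$ is $(b,m)$-stable at $0$, then $\phi$ is $(b,m)$-stable at $z$. This follows by applying (S3) to dilates of $\phi$.
\end{enumerate}

\section{Main results}

In this section $f$ is smooth and nonflat, with $f(0)=0$ and $\nabla f(0)=0$. The support of $\varphi$ lies in a sufficiently small neighborhood of the origin. The \emph{oscillation index} $\beta(f)$ is the infimum of all $\beta$ such that $I_f(t;\varphi)=O(t^\beta)$ for all $\varphi$ supported in some neighborhood of the origin.

\subsection{Known results}
\begin{theorem}[{\cite[Theorems 3.3, 3.5, 3.7, 10.1]{KN}}]\label{known}
Let $f\in\E$ be nondegenerate over $\R$.
\begin{enumerate}
\item[(i)] $I_f$ has an asymptotic expansion in terms $t^{-\gamma}(\log t)^k$.
\item[(ii)] The estimate \eqref{main} holds.
\item[(iii)] Suppose that {\rm(a)} $d(f)>1$, or {\rm(b)} $f$ does not change sign, or {\rm(c)} $1/d(f)$ is not an odd integer and the $\tau_*$-part of $f$ has no zero off the coordinate hyperplanes. If $\varphi\ge0$ and $\varphi(0)>0$, then $t^{1/d(f)}(\log t)^{1-m(f)}I_f(t;\varphi)$ has a nonzero limit.
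\end{enumerate}
\end{theorem}

\subsection{New results}
None of the following statements assumes that $f\in\E$.

\begin{theorem}\label{three}
If $n\le3$ and $f$ is nondegenerate over $\R$, then \eqref{main} holds.
\end{theorem}

\begin{theorem}\label{counter}
For every $n\ge4$ there is an $f$, nondegenerate over $\R$, with $\beta(f)=-1/2$ and $-1/d(f)=-(n-1)/4$.
\end{theorem}

The next two results assume the following condition.
\begin{enumerate}
\item[(N)] $f$ is nondegenerate over $\C$, or $n\le3$ and $f$ is nondegenerate over $\R$.
\end{enumerate}

\begin{theorem}\label{compare}
Assume {\rm(N)}, and let $f_0\in\E$ have the same Taylor series as $f$. For every $b<1/d_\infty(f)$ there is a neighborhood $V$ of the origin such that
\[
I_f(t;\varphi)=I_{f_0}(t;\varphi)+O(t^{-b})\qquad\text{for }\varphi\in C^\infty_0(V).
\]
In particular, $I_f$ has an asymptotic expansion up to $O(t^{-b})$.
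\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm(N)}.
\begin{enumerate}
\item[(i)] $\beta(f)\le-1/d(f)$, with equality if $d(f)>1$ or if $f$ does not change sign.
\item[(ii)] If $q_*$ lies on no noncompact facet, then assertions {\rm(ii)} and {\rm(iii)} of Theorem~\ref{known} hold for $f$, with the same limit as for $f_0$.
\end{enumerate}
\end{corollary}

The uniform estimate behind these results needs no nondegeneracy.

\begin{theorem}\label{uniform}
Every smooth real function $f$ is $(b,1)$-stable at the origin for all $0<b<\lambda(f)$.
\end{theorem}

\section{Uniform estimates}

The first lemma is classical in substance (see \cite{Mal,Sai}). We include a proof because exponents larger than $1$ are essential below.

\begin{lemma}\label{single}
Let $G$ be a real polynomial and $\Psi\in C_0^\infty$. If $\lambda_z(G)>b>0$ for all $z$ in the support of $\Psi$, then $I_G(t;\Psi)=O(t^{-b})$.
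\end{lemma}

\begin{proof}
We may work in a small neighborhood $V$ of a critical point $z$ with $G(z)=0$. On $V$ there is a differential operator $D(s)$, polynomial in $s$, with $(s+1)B(s)G^s=D(s)G^{s+1}$. In particular $D(-1)1=0$. Put $\theta=t\partial_t$. Comparing powers of $t$ gives
\begin{equation}\label{micro}
it\,B(\theta)e^{itG}=D(\theta-1)e^{itG}.
\end{equation}

For $\Psi\in C_0^\infty(V)$, the integral $I_G(t;\Psi)$ has an asymptotic expansion in terms $t^{-\gamma}(\log t)^k$, where $\gamma$ runs through finitely many increasing arithmetic progressions independent of $\Psi$ \cite{Mal,AGV}. It may be differentiated termwise, since $\theta I_G(t;\Psi)=itI_G(t;G\Psi)$ has an expansion too. Let $\gamma$ be the least exponent that occurs for some $\Psi$; if there is none, we are done. Integrating \eqref{micro} against $\Psi$ and moving the $x$-derivatives onto $\Psi$, we get $B(\theta)I_G(t;\Psi)=O(t^{-\gamma-1/2})$. The term $t^{-\gamma}(\log t)^k$ with the largest $k$ then shows that $B(-\gamma)=0$. Hence $\gamma\ge\lambda_z(G)>b$.
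\end{proof}

\begin{proposition}\label{poly}
Let $p_0\in\PP_N$ and $0<b<\lambda_0(p_0)$. There are a neighborhood $\Lambda$ of $p_0$ in $\PP_N$ and a ball $W$ about the origin such that, for $\chi\in C_0^\infty(W)$,
\[
\sup_{p\in\Lambda}|I_p(t;\chi)|=O(t^{-b}).
\]
\end{proposition}

\begin{proof}
Fix $b<b'<\lambda_0(p_0)$. By (M2) there are a ball $W$ and a ball $\Lambda'$ about $p_0$ such that $\lambda_z(p)>b'$ for $(z,p)\in W\times\Lambda'$. Let $\Lambda$ be a smaller ball, and let $\psi\in C_0^\infty(\Lambda')$ be nonnegative and equal to $1$ near $\overline\Lambda$. For a positive integer $k$,
\begin{equation}\label{moment}
\int_{\PP_N}|I_p(t;\chi)|^{2k}\psi(p)\,dp
\end{equation}
is a single oscillatory integral on $(\R^n)^{2k}\times\PP_N$. Its phase is the polynomial
\[
G(x^1,\dots,x^{2k},p)=\sum_{j=1}^{2k}(-1)^jp(x^j).
\]
Restrict $G$ to a subspace on which $p$ is constant. By (M1) and (M3), the minimal exponent of $G$ exceeds $2kb'$ at every point of $W^{2k}\times\Lambda'$. So \eqref{moment} is $O(t^{-2kb'})$ by Lemma~\ref{single}.

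Let $p\in\Lambda$, $t\ge1$ and $A=|I_p(t;\chi)|$. The gradient of $I_p$ in $p$ is $O(t)$, so the modulus of the integral is at least $A/2$ on the ball of radius $cA/t$ about $p$. With $M=\dim\PP_N$ this gives $A^{2k}(A/t)^M\le C_kt^{-2kb'}$, that is,
\[
A\le C_k'\,t^{-(2kb'-M)/(2k+M)}.
\]
For large $k$ this is $O(t^{-b})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Fix $b<b'<\lambda(f)$, and choose $N\ge2$ with $\lambda_0(T_0^Nf)>b'$ and $n/N<b'-b$. Apply Proposition~\ref{poly} to $T_0^Nf$ and $b'$, with $\chi=1$ on the ball $|x|\le r_0$. Let $t\ge1$, $r=r_0t^{-1/N}$ and $M>n+2b'+N$.

Suppose that $v$ is supported in $|x|\le r$ and that $|\partial^\alpha v|\lesssim r^{-\la\alpha\ra}$ for $\la\alpha\ra\le M$. Then $|\hat v(\xi)|\lesssim r^n(1+r|\xi|)^{-M}$, and
\[
I_p(t;v)=(2\pi)^{-n}\int\hat v(\xi)\,I_{p+\la\xi,\cdot\ra/t}(t;\chi)\,d\xi .
\]
If $p$ is close to $T_0^Nf$ and $|\xi|\le ct$, the phase on the right belongs to $\Lambda$. These $\xi$ contribute $O(t^{-b'})$, because $\|\hat v\|_{L^1}\lesssim1$. The other $\xi$ contribute $O((rt)^{n-M})=O(t^{-b'})$. Thus $|I_p(t;v)|\lesssim t^{-b'}$.

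Now let $\phi=f+g$ with $\|g\|_{C^M}$ small, and let $u$ be supported near the origin, with $\|u\|_{C^M}\le1$. Write $u$ as a sum of $O(r^{-n})$ pieces $u_z$, supported in balls of radius $r$ about points $z$, with $|\partial^\alpha u_z|\lesssim r^{-\la\alpha\ra}$. By Taylor's formula and $tr^N\lesssim1$, the function $u_z\exp(it(\phi-T^N_z\phi))$ obeys the same bounds. After translating $z$ to the origin, the polynomial $T_z^N\phi$ is close to $T_0^Nf$. So each piece contributes $O(t^{-b'})$, and the total is $O(t^{-b'+n/N})=O(t^{-b})$.
\end{proof}

\section{Stability in two dimensions}

This section proves the endpoint estimates needed for Theorem~\ref{three}. Let $\Omega=[-2,2]^2$, and fix a rational number $h>1$. For a real polynomial $p$ put
\[
V(p,\epsilon)=\sup_{c\in\R}\bigl|\{x\in\Omega;\ |p(x)-c|\le\epsilon\}\bigr| .
\]
We say that $p$ has \emph{type} $m\in\{1,2\}$ if, near each $z\in\R^2$, the set $\{|p-p(z)|\le\epsilon\}$ has measure $O(\epsilon^{1/h}|\log\epsilon|^{m-1})$. We use three known facts.
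\begin{enumerate}
\item[(K)] If $p_0\in\PP_N$ has type $m$, then $V(p,\epsilon)\le C\epsilon^{1/h}\log^{m-1}(2+1/\epsilon)$ uniformly for $p\in\PP_N$ near $p_0$. This is Karpushkin's theorem on volumes (\cite{Kar98}; see the statement in \cite[\S1]{Gre11}), combined with the compactness of $\Omega$.
\item[(B)] $|\int_Re^{itp}dx|\le C_NV(p,1/t)$ for all $p\in\PP_N$ and all rectangles $R\subset\Omega$ \cite[Theorem~1.1]{BGZZ}.
\item[(L)] A locally bounded semialgebraic function on a bounded, locally closed semialgebraic set $S$ is $O(\dist(\cdot,\overline S\setminus S)^{-K})$ for some $K$. This is a form of {\L}ojasiewicz's inequality \cite[\S2.6]{BCR}.
\end{enumerate}

Given weights $w_1,w_2>0$, we call a polynomial \emph{quasihomogeneous} if all its monomials satisfy $\la w,\alpha\ra=1$. Let $P$ be such a polynomial with $\la w\ra\ge1/h$, and suppose that it vanishes to order at most $k\le h$ at real points other than the origin. Summing over weighted dyadic annuli shows that $P$ has type $2$, and that it has type $1$ unless $\la w\ra=1/h=1/k$. Adding terms of weight less than $1$ preserves the type, by dilation and (K).

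\subsection{Reduction to polynomials}

\begin{lemma}\label{cover}
For each positive integer $\mu$ there are $N,\delta,\kappa,C>0$ with the following property. If $\|G-(x_1^\mu,x_2^\mu)\|_{C^N(\Omega)}\le\delta$, then for every $\epsilon>0$ the set $\{x\in\Omega;|G(x)|\le\epsilon\}$ is covered by $\mu^2$ discs of radius $C\epsilon^\kappa$.
\end{lemma}

\begin{proof}
It suffices to show that among any $\mu^2+1$ points of this set, two are within $C\epsilon^\kappa$ of each other. Interpolate $G-(x_1^\mu,x_2^\mu)$ on the product grid determined by these points. The coefficients in Newton's formula are divided differences, so they are $O(\delta)$. We may therefore assume that $G$ is a polynomial map of bounded degree.

By Rouch\'e's theorem, $G$ has $\mu^2$ zeros in the ball of radius $4$ in $\C^2$, counted with multiplicity, and they depend continuously on $G$. The distance from $x\in\Omega$ to these zeros is a continuous semialgebraic function of $(G,x)$ on a compact set, and it vanishes when $G(x)=0$. By {\L}ojasiewicz's inequality it is $O(|G(x)|^\kappa)$. Two of our points must be close to the same zero.
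\end{proof}

Let $k$ be the largest integer less than $h$. In the next two proofs, $\sum'$ runs over $1\le\la\alpha\ra\le k$.

\begin{lemma}\label{reduce}
Let $G$ be as in Lemma~\ref{cover}, let $N$ be large in terms of $\mu$ and $h$, and let $0<\rho\le1/2$. Suppose that $\|\phi\|_{C^{N+1}(\Omega)}\le A$ and $\sum'|\partial^\alpha\phi|\ge\rho|G|$ on $\Omega$. Then, for $t\ge\rho^{-K}$,
\[
\Bigl|\int_\Omega e^{it\phi}u\,dx\Bigr|\le C\|u\|_{C^2}\Bigl(t^{-1/h}+\sup_{z\in\Omega}V(T_z^N\phi,1/t)\Bigr),
\]
where $K$ and $C$ depend only on $\mu,h,N,A$.
\end{lemma}

\begin{proof}
Put $\epsilon=t^{-1/K}\le\rho$, and divide $\Omega$ into squares of side $\ell\approx\epsilon^\kappa$. Only $O(1)$ of them meet $\{|G|\le\epsilon\}$.

Subdivide the other squares into squares of side about $c\epsilon^2$. On each of these, some directional derivative of $\phi$ of order between $1$ and $k$ has modulus at least $c\epsilon^2$. We use van der Corput's lemma, or one integration by parts if the order is $1$. The total contribution is $O(\epsilon^{-4}(t\epsilon^2)^{-1/k})$. This is $O(t^{-1/h})$ if $K$ is large in terms of $h$.

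Take $N\ge K/\kappa$, so that $t\ell^N\lesssim1$. On one of the $O(1)$ remaining squares, with center $z$, the function $v=u\exp(it(\phi-T_z^N\phi))$ satisfies $|\partial^\alpha v|\lesssim\ell^{-\la\alpha\ra}\|u\|_{C^2}$ for $\la\alpha\ra\le2$. Integrate by parts once in each variable and apply (B).
\end{proof}

\begin{proposition}\label{isolated}
Let $p$ have type $m$. Suppose that every irreducible complex factor of $p-p(z)$ vanishing at $z$ has multiplicity less than $h$. Then $p$ is $(1/h,m)$-stable at $z$.
\end{proposition}

\begin{proof}
The derivatives of $p$ of orders $1,\dots,k$ have no common complex zero near $z$, except possibly $z$ itself. After a translation and a dilation, the Nullstellensatz gives $x_i^\mu=\sum'c_{i\alpha}\partial^\alpha p$ near $\Omega$, with $c_{i\alpha}$ real analytic. For $\phi$ close to $p$, apply Lemma~\ref{reduce} with $G_i=\sum'c_{i\alpha}\partial^\alpha\phi$, a fixed $\rho$ and $N\ge\deg p$. All Taylor polynomials of degree $N$ of $\phi$ are close to $p$, so (K) completes the proof.
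\end{proof}

\subsection{Curves of critical multiplicity}
The next lemma adapts the scaling argument of Duistermaat \cite{Dui} and Karpushkin \cite{Kar86}. Let $P$ be quasihomogeneous with $w_1\ge w_2$. Let $\mathcal G$ be the group of maps $(x_1+A(x_2),x_2+c)$, where $A$ is a real polynomial of degree less than $w_1/w_2$. A \emph{lower deformation} of $P$ is the sum of $P$ and terms of weight less than $1$. It is \emph{trivial} if it equals $P\circ\Phi$ plus a constant, with $\Phi\in\mathcal G$.

\begin{lemma}\label{scaling}
Assume the following.
\begin{enumerate}
\item[(a)] $P\circ\Phi-P$ is constant only for $\Phi=\mathrm{id}$.
\item[(b)] Every nontrivial lower deformation is $(1/h,m)$-stable at every point.
\item[(c)] $P$ is $(b,1)$-stable away from the origin, $\min\{b,\la w\ra\}\ge1/h$, and $m=2$ if $b=\la w\ra=1/h$.
\end{enumerate}
Then $P$ is $(1/h,m)$-stable at the origin.
\end{lemma}

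\begin{proof}
It suffices to show that every sequence $\phi_\nu\to P$ in $C^\infty$ has a subsequence for which \eqref{stab} holds uniformly, with $g=0$ and a fixed $V$. Put $\delta_sx=(s^{w_1}x_1,s^{w_2}x_2)$ and $\phi^s=s^{-1}(\phi\circ\delta_s-\phi(0))$. Define
\[
\varrho(\phi)=\max_{0<\la w,\alpha\ra<1}|\partial^\alpha\phi(0)|^{1/(1-\la w,\alpha\ra)},
\]
so that $\varrho(\phi^s)=\varrho(\phi)/s$.

Let $\Phi_\nu$ minimize $\varrho(\phi_\nu\circ\Phi)$ over a compact neighborhood of the identity in $\mathcal G$, and let $r_\nu$ be the minimum. Then $r_\nu\to0$, and $\Phi_\nu\to\mathrm{id}$ by (a). We replace $\phi_\nu$ by $\phi_\nu\circ\Phi_\nu$.

If $C_1$ and $\nu$ are large, then $\phi_\nu^s$ is as close to $P$ as we wish for $C_1r_\nu\le s\le1$. By (c) and (S3), the weighted dyadic annuli at these scales contribute at most a constant times
\[
\sum_s s^{\la w\ra}\min\{1,(ts)^{-b}\}\lesssim t^{-1/h}\log^{m-1}(2+t).
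\]

If $r_\nu=0$, nothing else remains. Otherwise, along a subsequence, $\phi_\nu^{r_\nu}$ tends to a lower deformation $Q$. Suppose that $Q\circ\Phi=P+c$ with $\Phi\in\mathcal G$. Then $\Phi_\nu'=\delta_{r_\nu}\Phi\delta_{r_\nu}^{-1}$ tends to the identity and $\varrho(\phi_\nu\circ\Phi'_\nu)=o(r_\nu)$, contradicting minimality. So $Q$ is nontrivial. By (b) and (S3), the central region contributes
$O(r_\nu^{\la w\ra}(tr_\nu)^{-1/h}\log^{m-1}(2+t))$, which is acceptable because $\la w\ra\ge1/h$.
\end{proof}

\begin{proposition}\label{models}
Let $h\ge2$ be an integer. At the origin,
\begin{enumerate}
\item[(i)] $x_1^hx_2^j$ is $(1/h,1)$-stable for $0\le j<h$;
\item[(ii)] $(x_1x_2)^h$ is $(1/h,2)$-stable;
\item[(iii)] $(x_1^2+x_2^2)^h$ is $(1/h,1)$-stable.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{scaling}. In each case below, (a) is immediate and (c) follows from (S2). To check (b), let $Q$ be a nontrivial lower deformation and $z\in\R^2$, with $Q(z)=0$. The polynomial $Q$ has the same type as $P$. By Proposition~\ref{isolated}, we may assume that $R^h$ divides $Q$ for some irreducible $R$ with $R(z)=0$. If $R_*$ is the part of $R$ of highest weight, then $R_*^h$ divides $P$.

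We note two cases in advance. If $R_*=x_1$, then $R=x_1+A(x_2)$. Here $A$ is real, since otherwise $x_1^{2h}$ would divide $P$. After applying an element of $\mathcal G$, we then have $z=0$ and $Q=x_1^hQ_1$. If $R_*$ is a real quadratic form and $P=R_*^h$, then $Q=R^h$, where $R$ defines a smooth real conic, and (S2) applies.

(i) We use induction on $j$; the case $j=0$ is (S2). Take $w_1=jw_2$, so that $\la w\ra>1/h$. Necessarily $R_*=x_1$, and $Q_1$ is a monic polynomial of degree $j$ in $x_2$ alone. Since $Q$ is nontrivial, $Q_1$ vanishes at $0$ to order less than $j$. The inductive hypothesis and (S4) apply.

(ii) We treat a larger family of quasihomogeneous polynomials $P=x_1^hP_1$ with $P_1(0,x_2)=x_2^h$. Writing $\theta=w_1/w_2$, we require that either $\theta=1$ and $P_1=x_2^h$, or $\theta>1$ and $P_1\ne x_2^h$. Only finitely many $\theta$ occur, and we use descending induction on $\theta$.

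If $\theta>1$, a factor of $P_1$ of multiplicity $h$ could only be $x_2$, which is excluded. So $R_*=x_1$. If $\theta=1$, then either $R_*=x_1x_2$, which was dealt with above, or by symmetry $R_*=x_1$. Thus $Q=x_1^hQ_1$, where $Q_1\ne P_1$ is $P_1$ plus terms of lower weight.

If $Q_1(0,x_2)$ vanishes at $0$ to order less than $h$, we use (i) and (S4), with $w_1/w_2$ large. Otherwise $Q_1(0,x_2)=x_2^h$. Let $\theta'$ be the maximum of $(h-\alpha_2)/\alpha_1$ over the monomials of $Q_1$ with $\alpha_1>0$. Then $\theta'>\theta$, and the lowest order part of $Q$ for the ratio $\theta'$ belongs to our family. The inductive hypothesis and (S4) apply.

(iii) Take $w_1=w_2$. If $R_*=x_1\pm ix_2$, then $Q=(R\overline R)^h$ is trivial. Hence $R_*=x_1^2+x_2^2$, which was dealt with above.
\end{proof}

Apart from $x_1$ and $x_2$, the irreducible factors of a quasihomogeneous $P$ have the form $x_2^{n_2}-\xi x_1^{n_1}$. Suppose that $P$ is real, that $\la w\ra=1/h$, and that $\xi$ is not real. If this factor has multiplicity $j$, so does its conjugate, and $2jn_2w_2\le1$. Therefore
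\begin{equation}\label{pair}
\frac1h=n_2w_2\Bigl(\frac1{n_1}+\frac1{n_2}\Bigr)\le\frac1j .
\end{equation}
Equality holds only if $P$ is a multiple of a power of a definite quadratic form.

\begin{corollary}\label{plane}
Let $\psi$ be a nonzero polynomial in two variables with $\psi(0)=0$, nondegenerate over $\R$, and let $h=d(\psi)$. If $h<1$, then $\nabla\psi(0)\ne0$. At the origin, $\psi$ is $(1,1)$-stable if $h=1$, and $(1/h,m(\psi))$-stable if $h>1$.
\end{corollary}

\begin{proof}
The first assertion is clear. By (S4) we may replace $\psi$ by its part on the principal face if that face is compact, and by the monomial at its vertex otherwise. Monomials are covered by Proposition~\ref{models} and (S2). Let the face be a compact edge. If $h=1$, we have a nondegenerate quadratic form. If $h>1$, then $x_1$ and $x_2$ have multiplicity less than $h$, and the other real factors are simple. By \eqref{pair}, either Proposition~\ref{isolated} applies with $m=1$, or Proposition~\ref{models}(iii) applies.
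\end{proof}

\subsection{A degenerating family}
Let $h\ge2$ be an integer and let $\la w\ra=1/h$. Let $\mathcal W$ be the space of real quasihomogeneous polynomials. Let $\mathcal B\subset\mathcal W$ be the closed semialgebraic set of those divisible by the $h$-th power of a nonconstant complex polynomial.

\begin{proposition}\label{degenerate}
There are a neighborhood $\mathcal U$ of $(x_1x_2)^h$ in $\mathcal W$ and constants $N,K,C$ with the following property. Let $P\in\mathcal U$ and $0<\rho\le\min\{1/2,\dist(P,\mathcal B)\}$, and suppose that $\|\phi-P\|_{C^N([-3,3]^2)}\le\rho^K$. Then, for $t>0$ and smooth $u$ supported in $\Omega$,
\[
\Bigl|\int e^{it\phi}u\,dx\Bigr|\le C\|u\|_{C^N}\log(1/\rho)\,t^{-1/h}.
\]
\end{proposition}

\begin{proof}
If $t$ is bounded by a fixed power of $1/\rho$, this follows from Proposition~\ref{models}(ii) and (S3).

For $P\notin\mathcal B$, the derivatives of $P$ of orders $1,\dots,h-1$ have no common complex zero other than the origin. By the effective Nullstellensatz, they generate all monomials above a weight independent of $P$. For a fixed large $\mu$ we can thus solve $x_i^\mu=\sum'c_{i\alpha}\partial^\alpha P$. This is a surjective linear system on the polynomials of weight $\mu w_i$. Its solution of least norm is therefore a locally bounded semialgebraic function of $P\notin\mathcal B$, and by (L) it is bounded by a power of $1/\rho$. For large $K$, Lemma~\ref{reduce} applies with $G_i=\sum'c_{i\alpha}\partial^\alpha\phi$ and with a power of $\rho$ in place of $\rho$. It remains to find, for a given $N$, a constant $K_1$ such that
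\begin{equation}\label{claim}
V(p,\epsilon)\lesssim\log(1/\rho)\,\epsilon^{1/h}\qquad\text{if } p\in\PP_N,\ \|p-P\|\le\rho^{K_1},\ 0<\epsilon\le1 .
\end{equation}

Let $\Lambda\subset\PP_N$ be an open ball about $(x_1x_2)^h$ on which (K) holds with $m=2$, and take $\mathcal U$ relatively compact in $\Lambda$. For $p\in\Lambda$ and $c\in\R$, let $E=\{x\in\Omega;|p-c|\le\epsilon\}$, with vertical slices $E_{x_1}$. Put
\[
D(v)=\epsilon^{-1/h}\,v\,\bigl|\{x_1;\ |E_{x_1}|\ge v\}\bigr|,
\qquad\text{so that}\qquad
\epsilon^{-1/h}|E|=\int_0^4D(v)\frac{dv}v .
\]
The function $D$ is semialgebraic in $(p,c,\epsilon,v)$, and $D\le\epsilon^{-1/h}|E|\lesssim\log(2+1/\epsilon)$. A semialgebraic function of $\epsilon$ with at most logarithmic growth is bounded. Hence $D\le C_0$ for some constant $C_0$.

For $s>0$, the set $\{v;D(v)\ge s\}$ is a union of a bounded number of intervals. Let $\Theta(p,s)\in[1,\infty]$ be the supremum, over all $c$ and $\epsilon$, of the ratio of the endpoints of such an interval. It is semialgebraic and nonincreasing in $s$, and
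\begin{equation}\label{theta}
s\log\Theta(p,s)\le\sup_\epsilon\epsilon^{-1/h}V(p,\epsilon)\lesssim\int_0^{C_0}\log\Theta(p,s')\,ds' .
\end{equation}
Let $\Lambda'$ be the set of $p\in\Lambda$ having a neighborhood on which $\Theta(\cdot,s)$ is bounded for each $s>0$. This set is open and semialgebraic. Every $P\in(\Lambda\cap\mathcal W)\setminus\mathcal B$ has type $1$, so it belongs to $\Lambda'$ by (K) and the first inequality in \eqref{theta}. Two applications of (L) give, for some $K_1$ and $K_2$,
\[
\dist(P,\partial\Lambda')\ge2\rho^{K_1},\qquad
\Theta(p,s)\lesssim\bigl(s\dist(p,\partial\Lambda')\bigr)^{-K_2}.
\]
Here $P\in\mathcal U\setminus\mathcal B$, $p\in\Lambda'$ and $s\le C_0$. Now \eqref{claim} follows from the second inequality in \eqref{theta}.
\end{proof}

\section{Rescaling along the Newton polyhedron}

Let $f$ be as in Section~3. For $r\in(0,1]^n$ put
\[
F(r)=\max_{\alpha\in\Gamma}r^\alpha,\qquad f_r(x)=f(rx)/F(r).
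\]
The maximum is attained at a vertex. The next lemma shows that flat terms disappear at scales $r$ whose coordinates are polynomially comparable.

\begin{lemma}\label{limit}
Suppose that $r\to0$ along a sequence with $\min r_i\ge(\max r_i)^L$, for a fixed $L$. Along a subsequence, $f_r(x)\to cf_\tau(\theta x)$ in $C^\infty$ on compact sets, where $c>0$, $\theta\in(0,\infty)^n$ and $\tau$ is a compact face. The vertices of $\tau$ are the vertices $\alpha$ of $\Gamma$ with $\lim r^\alpha/F(r)>0$.
\end{lemma}

\begin{proof}
Since $F(r)$ is bounded below by a power of $\max r_i$, a Taylor remainder of high order contributes $o(1)$. The affine functions $\alpha\mapsto\log(r^\alpha/F(r))$ are nonpositive on $\Gamma$. We may assume that they converge in $[-\infty,0]$ at each vertex. The points of $\Gamma$ at which they stay bounded form a nonempty face $\tau$, which is compact because $r\to0$. On $\tau$ their limit is an affine function $\log c+\la\log\theta,\alpha\ra$, and on the rest of $\Gamma$ it is $-\infty$.
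\end{proof}

\begin{lemma}\label{faces}
Let $\tau$ be a compact face, $\zeta\in\R^n$ and $J=\{i;\zeta_i=0\}$. Suppose that $h>0$ and that $\tau$ contains a point $\alpha$ with $\alpha_i\le h$ for all $i\in J$.
\begin{enumerate}
\item[(i)] If $f$ is nondegenerate over $\C$, then $f_\tau$ is $(b,1)$-stable at $\zeta$ for all $b<1/h$.
\item[(ii)] If $f$ is nondegenerate over $\R$ and $J$ has at most one element, then $f_\tau$ is $(1/h,1)$-stable at $\zeta$.
\item[(iii)] Let $f$ be nondegenerate over $\R$, $n=3$ and $J=\{1,2\}$. Then either $\nabla f_\tau(\zeta)\ne0$, or Corollary~\ref{plane} applies to $\psi=f_\tau(\cdot,\cdot,\zeta_3)$. The Newton polygon of $\psi$ is $\pi(\tau)+\R_+^2$, where $\pi(\alpha)=(\alpha_1,\alpha_2)$. In particular $d(\psi)\le h$.
\end{enumerate}
Thus, under {\rm(N)} and for $\zeta\ne0$, the polynomial $f_\tau$ is $(b,1)$-stable at $\zeta$ for all $b<1/h$.
\end{lemma}

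\begin{proof}
By Euler's identity, $f_\tau$ vanishes at its critical points. So we may assume that $f_\tau(\zeta)=0$.

(i) By Theorem~\ref{uniform}, it suffices to show that $\lambda_\zeta(f_\tau)\ge1/h$. We work on the open set $\{x\in\C^n;x_j\ne0\text{ for }j\notin J\}$, which is the toric variety of the cone $\R_+^J$. Divide this cone into the domains of linearity of $l_\tau(a)=\min_{\alpha'\in\tau}\la a,\alpha'\ra$. Refine the result to a regular fan without subdividing any regular cone \cite[Theorem~11.1.9]{CLS}.

All faces of $\tau$ are nondegenerate over $\C$. Hence, as in \cite{Var}, the resulting toric modification is a log resolution of $f_\tau$, and the closure of the zero set in the torus is smooth. The divisor of a primitive vector $a$ has multiplicity $\la a\ra-1$ in the Jacobian, and multiplicity $l_\tau(a)\le\la a,\alpha\ra\le h\la a\ra$ in $f_\tau$. So the log canonical threshold is at least $\min\{1,1/h\}$. This settles the case $h\ge1$.

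If $h<1$, then no $x_i$ with $i\in J$ divides $f_\tau$, so the zero divisor is reduced and its strict transform is smooth. Suppose that $f_\tau(x)\ne0$, and let $S=\{i;x_i=0\}$. Then $l_\tau=0$ on $\R_+^S$, so this cone has not been subdivided. Hence the modification is an isomorphism off the zero set, and (M4) applies.

(ii) If $J=\emptyset$, then $\nabla f_\tau(\zeta)\ne0$. Let $J=\{1\}$, and write $f_\tau=x_1^eU$ with $U(0,x')\not\equiv0$. Then $e\le h$, and $x_1^eU(0,x')$ is the polynomial of a face of $\tau$. Nondegeneracy gives $eU(\zeta)\ne0$ or $\nabla_{x'}U(\zeta)\ne0$. Thus $f_\tau$ is noncritical at $\zeta$, or equals $\pm x_1^e$ or $x_1^ex_2$ in suitable local coordinates. Apply (S1), (S2) and Proposition~\ref{models}(i).

(iii) The map $\pi$ is injective on $\tau$, which gives the Newton polygon of $\psi$. The polynomial of a compact face of this polygon is $f_{\tau'}(\cdot,\cdot,\zeta_3)$ for a face $\tau'$ of $\tau$. At a critical point off the axes it vanishes, by Euler's identity in two variables. Euler's identity in three variables then gives $\partial_3f_{\tau'}=0$ as well, which is impossible.
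\end{proof}

\section{Proofs of the theorems in Section 3}

\subsection{Proof of Theorem~\ref{compare}}
Choose $h>d_\infty(f)$ and $b'$ with $b<b'<1/h$. For small $z\ne0$ put $\rho=\max|z_i|$. We attach a scale $r=r(z)$ to $z$ by minimizing
\begin{equation}\label{lp}
F(r)\,(r_1\cdots r_n)^{-h}\qquad\text{subject to}\quad|z_i|\le r_i\le\rho,\quad r_i>0 .
\end{equation}
One coordinate of $r$ equals $\rho$. By \eqref{dinf}, the quantity \eqref{lp} is therefore at least $\rho^C(r_1\cdots r_n)^{d_\infty(f)-h}$. At $r=(\rho,\dots,\rho)$ it is at most $\rho^{-nh}$. So the minimum is attained, and $r_i\ge\rho^L$ with $L$ independent of $z$.

The logarithm of \eqref{lp} is a convex function of $\log r$. The condition for a minimum, in terms of subgradients, gives a point $\alpha(z)$ in the convex hull of the vertices attaining $F(r)$ such that
\begin{equation}\label{kkt}
\alpha_i(z)\le h\qquad\text{whenever }r_i>|z_i| .
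\end{equation}

We claim that there are $c,C,N$ such that, for all sufficiently small $z\ne0$,
\begin{equation}\label{local}
\Bigl|\int e^{isf_r}u\,dx\Bigr|\le C\|u\|_{C^N}s^{-b'}
\end{equation}
for $s>0$ and $u$ supported in the ball of radius $c$ about $z/r$. If not, there is a sequence $z_\nu\to0$ for which \eqref{local} fails with $C=N=1/c=\nu$. By Lemma~\ref{limit} we may assume that $f_r$ converges to a rescaled $f_\tau$, that $z_\nu/r\to\zeta$, and that $\alpha(z_\nu)\to\alpha\in\tau$. One coordinate of $\zeta$ has modulus $1$. By \eqref{kkt}, $\alpha_i\le h$ whenever $\zeta_i=0$. So the limit is $(b',1)$-stable at $\zeta$ by Lemma~\ref{faces}, and (S3) gives a contradiction.

Undoing the scaling in \eqref{local}, we find $K$ such that
\[
|I_f(t;u)|\le|z|^{-K}\|u\|_{C^N}\,t^{-b'}
\]
for small $z\ne0$ and $u$ supported in the ball of radius $|z|^K$ about $z$. The same holds for $f_0$, which satisfies the same hypotheses.

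Let $\kappa>0$, and split $\varphi$ smoothly into a part supported in $|x|\le2t^{-\kappa}$ and a part supported in $|x|\ge t^{-\kappa}$. The second part is a sum of $O(t^{C\kappa})$ pieces of the above kind, each with $C^N$ norm $O(t^{C\kappa})$. For either phase it contributes $O(t^{-b'+C'\kappa})$, where $C'$ does not depend on $\kappa$. Fix $\kappa$ so small that this is $O(t^{-b})$. On the support of the first part, $f-f_0=O(t^{-M})$ for every $M$, because $f-f_0$ is flat. This proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor}}
The inequality in (i) follows from Theorems~\ref{known} and~\ref{compare}, since $d_\infty(f)\le d$. For the equality we use the standard comparison with sublevel sets (cf.\ \cite{Gre10}). Let $\varphi\ge0$ with $\varphi(0)>0$, and suppose that $I_f(t;\varphi)=O(|t|^{-b})$ with $b>1/d$. For a Schwartz function $\psi$,
\[
\int\psi(Tf)\varphi\,dx=\frac1{2\pi}\int\hat\psi(s)I_f(sT;\varphi)\,ds=O(T^{-b}),
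\]
provided that $|s|^{-b}\hat\psi(s)$ is integrable. If $d>1$, we may assume $b<1$ and take $\psi(y)=e^{-y^2}$. If $f\ge0$, we modify this $\psi$ on $y<0$ so that enough of its moments vanish; the case $f\le0$ is symmetric.

Now let $a\in(0,\infty)^n$. Taylor's formula gives $|f|\lesssim1/T$ on the box $|x_i|\le T^{-a_i/l(a)}$. So the left side is at least $cT^{-\la a\ra/l(a)}$. The infimum of $\la a\ra/l(a)$ is $1/d$, which gives a contradiction.

In (ii) we can take $b>1/d$ in Theorem~\ref{compare}. It remains to check that conditions (a)--(c) of Theorem~\ref{known} pass from $f$ to $f_0$. This is clear for (a), and for (c) because $\tau_*$ is compact. Suppose that $f\ge0$. Then every $f_\tau$ is nonnegative, and hence positive off the coordinate hyperplanes by nondegeneracy. Take any sequence $x\to0$ off these hyperplanes. Using $f_0=\sum x^\alpha\psi_\alpha$, the proof of Lemma~\ref{limit} shows that $f_0(x)/F(|x_1|,\dots,|x_n|)$ tends along a subsequence to a positive multiple of a value of some $f_\tau$ off the hyperplanes. Hence $f_0\ge0$ near the origin.\qed

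\subsection{Proof of Theorem~\ref{three}}
Adding variables on which $f$ does not depend changes neither $d$, nor $m$, nor nondegeneracy. So we assume that $n=3$. For $k\in\R^3_+$ put
\[
\Delta(k)=\la k\ra-l(k)/d .
\]
This function is nonnegative, homogeneous and piecewise linear. It vanishes exactly on the normal cone $\sigma$ of $\tau_*$, which has dimension $m$. Hence $\Delta(k)\ge c\dist(k,\sigma)$.

\medskip
\emph{Step 1. A weight for each axis.}
Consider the $x_3$-axis. Let $h\le d$ and $m'$ be the Newton distance and multiplicity of the polygon $\pi(\Gamma)$. If $h=d$, then $m'\le m$, because $\sigma$ contains the normal cone of $\pi(\Gamma)$ at $(d,d)$.

Let $\tau'$ be the principal face of $\pi(\Gamma)$ if that face is compact, and its vertex otherwise. Let $w\in(0,\infty)^2$ be a normal vector defining $\tau'$, and put $\gamma=\Gamma\cap\pi^{-1}(\tau')$. If $\tau'$ is a vertex, let $\tau$ be the vertex of $\gamma$. If $\tau'$ is an edge, let $\tau$ be the smallest face containing the lowest point of $\gamma$ above $(h,h)$.

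Then $\tau$ is a compact face of dimension at most $1$, and the polygon $\pi(\tau)+\R_+^2$ has Newton distance $h$. Its multiplicity is $m'$, unless $\tau'$ is an edge and $\tau$ is a vertex. We call the latter case \emph{exceptional} if also $h=d\ge2$.

Choose $a^0$ with $a_3^0=1$ whose minimum on $\gamma$ is attained exactly on $\tau$, and put $a=a^0+M(w,0)$. For large $M$, the vector $a=(a_1,a_2,1)$ defines the face $\tau$ of $\Gamma$, and $a_1,a_2>1$. The size of $M$ is restricted further in Step~6. We make the same choices for the other two axes.

\medskip
\emph{Step 2. Decomposition.}
Take the usual smooth partition of unity into dyadic pieces $|x_i|\approx2^{-k_i}$, $k\in\Z^3$. Only indices with all $k_i$ large occur. We group them into cells as follows, together with the analogous cells for permuted coordinates.
\begin{itemize}
\item \emph{Quadrants:} $\{k_3=j,\ k_1\ge a_1j,\ k_2\ge a_2j\}$, with corner $ja$.
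\item \emph{Half-lines:} $\{k_1\ge L(k_2+k_3)\}$ with $k_2,k_3$ fixed, if not contained in a quadrant. The corner is $(L(k_2+k_3),k_2,k_3)$.
\item \emph{Points:} all remaining indices, each being its own corner.
\end{itemize}
Here $L$ is a large integer, chosen so that $\sigma$ is not contained in any of the three planes such as $H=\{k_1=L(k_2+k_3)\}$. The cells are disjoint. All three coordinates of a corner $k$ are comparable, so Lemma~\ref{limit} applies to $r=2^{-k}$.

A cell with corner $k$ contributes
\begin{equation}\label{cell}
2^{-\la k\ra}\int e^{iX_kf_r(x)}u(x)\,dx,\qquad X_k=t\,2^{-l(k)} .
\end{equation}
The amplitudes $u$ are bounded in $C^\infty$ and supported in $[-2,2]^3$. On their support, $|x_i|\ge1/2$ for each $i$ such that $k_i$ is constant on the cell. Note that
\[
2^{-\la k\ra}=t^{-1/d}\,2^{-\Delta(k)}X_k^{1/d}.
\]
Suppose that all limits of $f_r$ along a family of cells are $(b,m_1)$-stable on these supports. By Lemma~\ref{limit} and (S3), the integral in \eqref{cell} is then $O(X_k^{-b}\log^{m_1-1}(2+X_k))$ for all but finitely many cells. We discard those by shrinking the support of $\varphi$. The cells with $\la k\ra\ge C\log t$ contribute $O(t^{-1/d})$ in total, by the trivial bound.

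\medskip
\emph{Step 3. Points.}
The limits have no critical points on the supports, so we may take $b>1/d$. The total is at most
\[
Ct^{-1/d}\sum_k2^{-\Delta(k)-c|\log X_k|}.
\]
The indices with $\Delta(k)+|\log X_k|\le j$ lie within $O(j)$ of $\sigma\cap\{l=\log_2t\}$. This polytope has dimension $m-1$ and diameter $O(\log t)$. For $j\ge1$ there are thus $O(j^3(\log t)^{m-1})$ such indices, and the total obeys \eqref{main}.

\medskip
\emph{Step 4. Half-lines.}
As $L$ is large, $\alpha_1$ takes its least possible value on every limit face, and this value is at most $d$. By Lemma~\ref{faces}(ii), the limits are $(1/d,1)$-stable on the supports. The total is at most $Ct^{-1/d}\sum2^{-\Delta(k)}$, summed over $k\in H$ with $\la k\ra\le C\log t$. For these $k$ we have $\Delta(k)\ge c\dist(k,\sigma\cap H)$, and $\dim(\sigma\cap H)\le m-1$. So the total obeys \eqref{main}.

\medskip
\emph{Step 5. Quadrants.}
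Here $f_r\to f_\tau$. If $h<d$, Lemma~\ref{faces} allows us to take some $b>1/d$. The sum over $j$ is then $O(t^{-1/d})$, since $X_{ja}$ is a geometric sequence.

Let $h=d$, and suppose that we are not in the exceptional case. By Lemma~\ref{faces} and Corollary~\ref{plane}, $f_\tau$ is $(1/d,m_1)$-stable on the supports, where $m_1\le m'\le m$ and $m_1\le2-\dim\tau$. The total is at most
\[
Ct^{-1/d}(\log t)^{m_1-1}\sum_{j\le C\log t}2^{-j\Delta(a)} .
\]
If $\Delta(a)>0$, the sum is bounded. If $\Delta(a)=0$, then $\tau_*\subset\tau$, so $m\ge3-\dim\tau\ge m_1+1$. In both cases \eqref{main} follows.

\medskip
\emph{Step 6. The exceptional case.}
We show that the integral in \eqref{cell} is $O(jX_{ja}^{-1/d})$. The total is then at most $Ct^{-1/d}\sum_{j\le C\log t}j\,2^{-j\Delta(a)}$. This is enough, because $\Delta(a)=0$ implies $\tau_*=\tau$ and $m=3$.

Normalize $w$ so that $\tau'$ has weight $1$; then $\la w\ra=1/d$. Fix $x_3$ with $1/2\le|x_3|\le2$. Let $\phi$ be $f_r(\cdot,\cdot,x_3)$ divided by its Taylor coefficient of $(x_1x_2)^d$, which is comparable to $1$ in modulus. Let $P\in\mathcal W$ be the part of weight $1$ of the Taylor series of $\phi$. Then $P\to(x_1x_2)^d$ as $j\to\infty$, and $P$ does not depend on $M$.

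In the expansion of $f$ in $(x_1,x_2)$, the coefficients of weight less than $1$ are flat functions of the third variable. The terms of weight greater than $1$ gain a factor $2^{-cMj}$ from the scaling. Hence
\[
\|\phi-P\|_{C^N([-3,3]^2)}\lesssim2^{-(cM-C)j},
\]
with $c$ and $C$ independent of $M$. It now suffices to prove that
\begin{equation}\label{far}
\dist(P,\mathcal B)\ge2^{-K'j}\qquad\text{for some $K'$ and all large $j$},
\end{equation}
uniformly in $x_3$. Indeed, we can then choose $M$ large, apply Proposition~\ref{degenerate} with $\rho=2^{-K'j}$, and integrate in $x_3$.

If \eqref{far} fails, then along some sequence there are $P'\in\mathcal B$ with $\|P-P'\|=O(2^{-K'j})$ for every $K'$. The polynomial $P'$ is divisible by the $d$-th power of $x_1$, of $x_2$, or of some $x_2^{n_2}-\xi x_1^{n_1}$. The endpoints of $\tau'$ satisfy $\alpha_1<d$ and $\alpha_2<d$, respectively, and the coefficients of $P$ there have modulus at least $2^{-Cj}$. This excludes the factors $x_1$ and $x_2$, and shows that $2^{-C'j}\le|\xi|\le2^{C'j}$. Moreover $\xi$ is real. Otherwise, by \eqref{pair}, $P'$ would be a multiple of a power of a definite quadratic form, and could not approach $(x_1x_2)^d$.

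Dilate $x_1$ so that $|\xi|=1$, and normalize $P$ to have norm $1$. The factors involved are bounded by powers of $2^j$, so $P$ and $P'$ have a common limit along a subsequence. As in Lemma~\ref{limit}, this limit is a rescaled slice $f_{\tau''}(\cdot,\cdot,\zeta_3)$, with $\zeta_3\ne0$ and $\tau''$ a compact face of $\gamma$. It is divisible by $(x_2^{n_2}\pm x_1^{n_1})^d$ with $d\ge2$, so it has a real critical zero off the axes. By Euler's identity, $f_{\tau''}$ has a critical point in $(\R\setminus\{0\})^3$. This contradicts nondegeneracy, and the proof is complete.\qed

\section{Examples}

\subsection{Example 1: proof of Theorem~\ref{counter}}
Varchenko's counterexample to stability \cite{Var} (see also \cite{Gre10}) depends on a parameter. We use the same mechanism, with a flat function of an extra variable as the parameter. Let $n\ge4$, $x=(x',y)\in\R^{n-1}\times\R$ and $e(y)=e^{-1/y^2}$, and put
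\[
f(x)=\bigl(|x'|^2-e(y)\bigr)^2 .
\]
The Taylor series of $f$ is $|x'|^4$. So $f$ is nondegenerate over $\R$, and $d(f)=4/(n-1)$. In polar coordinates for $x'$ we find that $I_f(t;\varphi)=\int e^{its^2}K(s)\,ds$, where
\[
K(s)=\frac12\int_{s+e(y)>0}\bigl(s+e(y)\bigr)^{(n-3)/2}\int_{S^{n-2}}\varphi\bigl(\sqrt{s+e(y)}\,\omega,y\bigr)\,d\omega\,dy .
\]
The inner integral is a smooth function of $s+e(y)$ and $y$. Hence $K$ is continuous, compactly supported and of bounded variation, and Fresnel's formula gives
\[
\lim_{t\to\infty}t^{1/2}I_f(t;\varphi)=\sqrt\pi\,e^{i\pi/4}K(0).
\]
If $\varphi\ge0$ and $\varphi(0)>0$, then $K(0)>0$. Therefore $\beta(f)=-1/2$.\qed

Here $\lambda(f)=1/2$ by (M4), so the range of exponents in Theorem~\ref{uniform} cannot be enlarged beyond $\lambda(f)$ in general.

\subsection{Example 2}
Let $g$ be any flat function on $\R^3$, and put
\[
f_0=x_1^8+x_2^8+x_3^k(x_1^4+x_2^4),\qquad f=f_0+g,\qquad k=2\text{ or }4 .
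\]
For $g=e^{-1/x_3^2}$ the phase $f$ is not in $\E$. In both cases $f$ is nondegenerate over $\R$ and $d_\infty(f)=2$.

If $k=2$, then $d(f)=m(f)=2$, and Theorem~\ref{three} gives $I_f=O(t^{-1/2}\log t)$. If $k=4$, then $d(f)=8/3$ and $m(f)=1$. In this case Corollary~\ref{cor} shows that $t^{3/8}I_f(t;\varphi)$ has a limit independent of $g$, which is nonzero when $\varphi\ge0$ and $\varphi(0)>0$.

\subsection{Example 3}
For $f=x_1^2+e^{-1/|x_2|}$ we have $d_\infty(f)=2$, and we may take $f_0=x_1^2$. Iosevich and Sawyer \cite{IS} showed that $I_f=o(t^{-1/2})$ for nonnegative product amplitudes with $\varphi(0)>0$, whereas $I_{f_0}$ is of exact order $t^{-1/2}$. So the order $1/d_\infty(f)$ in Theorem~\ref{compare} cannot be exceeded in general.

\end{document}
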